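\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
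\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Integral Generators for Hilbert and Elliptic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a congruence subgroup $\Gamma$ of $\SL_2$ over a totally real field $F$, the modular forms of parallel weight with integer Fourier coefficients make up a graded ring $R(\Gamma)$. The ring $R(\Gamma_0(\fn))$ is known to be finitely generated when $F=\Q$ or $\fn=(1)$. We prove that finite generation fails for every $F\neq\Q$, and that it does so for a set of prime levels of density one. For $F=\Q$ and squarefree level $N$ prime to $6$, we show that the ring is generated by forms of weight at most $6$ and one eta quotient for each prime factor of $N$. The case of prime level proves two conjectures of Rustom.
\end{abstract}
\maketitle

\section{Introduction}

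Let $F$ be a totally real field of degree $d$ with ring of integers $\OO_F$. For a fractional ideal $\fb$ and a nonzero ideal $\fn$, set
\[
\Gamma_0(\fb,\fn)=\left\{\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\SL_2(F)\ \middle|\ \alpha,\delta\in\OO_F,\ \beta\in\fb,\ \gamma\in\fn\fb^{-1}\right\},
\]
and write $\Gamma_0(\fn)$ when $\fb=\OO_F$. The integral ring of modular forms of such a group $\Gamma$ is
\[
R(\Gamma)=\bigoplus_{k\geq0}M_k(\Gamma,\Z),
\]
where $M_k(\Gamma,\Z)$ consists of the holomorphic forms of parallel weight $k$ whose Fourier coefficients at $\infty$ are integers. The algebra $R(\Gamma)\otimes\C$ is the section ring of an ample $\Q$-divisor on the Baily--Borel compactification, so it is finitely generated. Over $\Z$, congruences between products of forms can force further generators. We consider two questions.
\begin{enumerate}
\item Is $R(\Gamma)$ a finitely generated $\Z$-algebra?
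\item If it is, in which weights do its minimal generators lie?
\end{enumerate}

For $F=\Q$, Question (a) has a positive answer at every level, by Deligne--Rapoport \cite[VII.3]{DR}; see also Scholl \cite{Sch}. In higher dimension, the finite generation problem goes back to Igusa \cite{Igu} and Baily \cite{Bai}, and Nagaoka \cite{Nag} found generators for symmetric Hilbert modular forms over $\Q(\sqrt2)$ and $\Q(\sqrt5)$. Arithmetic compactifications \cite{Rap,Cha,DP,FC} give finite generation at full level, or after the level is inverted. They do not settle the question at a prime dividing the level, because the Fourier expansion at $\infty$ then sees only one component of the special fiber. We know of no earlier general result in that situation when $d>1$. The answer turns out to be negative.

\begin{theoremalpha}\label{thm:A}
Let $F\neq\Q$ and let $p$ be a prime unramified in $F$. Suppose that some prime above $p$ divides $\fn$, and that every such prime has residue field $\F_p$. Then $R(\Gamma_0(\fb,\fn))\otimes\Z_{(p)}$ is not a finitely generated $\Z_{(p)}$-algebra. In particular, $R(\Gamma_0(\fb,\fn))$ is not finitely generated.
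\end{theoremalpha}

The hypothesis holds for all but finitely many prime levels of degree one, hence for a set of prime levels of density one. It also holds whenever the norm of $\fn$ is divisible by a prime that splits completely in $F$.

For $F=\Q$, Question (b) is well understood away from the level. Voight and Zureick-Brown \cite[Proposition 11.3.1]{VZB} proved that $R(\Gamma_0(N))[1/6N]$ is generated in weight at most $6$, and Kobin and Zureick-Brown \cite{KZB} obtained the same bound over $\Z[1/N]$ for $N>1$. Over $\Z$, Rustom \cite{Rus} showed that a generator of weight $p-1$ is needed whenever a prime $p\geq5$ exactly divides $N$. His proof uses the form
\[
T_p(z)=\left(\frac{\eta(pz)^p}{\eta(z)}\right)^2\in M_{p-1}(\Gamma_0(p),\Z).
\]
For $N$ squarefree, let $S(N)\subset R(\Gamma_0(N))$ be the graded subring whose weight $k$ part consists of the forms $f$ such that $p^{k/2}f|_kW_p$ has $p$-integral Fourier coefficients for each $p\mid N$. Here $W_p$ is the Atkin--Lehner involution. Rustom proved that $S(p)$ and $T_p$ generate $R(\Gamma_0(p))$. He conjectured that $S(p)$ is generated in weight at most $6$, and that the minimal generators of $R(\Gamma_0(p))$ have weights in $\{2,4,6,p-1\}$, with just one of weight $p-1$ \cite[Conjectures 1 and 2]{Rus}. Both conjectures are contained in the case $N=p$ of our second theorem.

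\begin{theoremalpha}\label{thm:B}
Let $N>1$ be squarefree and prime to $6$, and let $R=R(\Gamma_0(N))$.
\begin{enumerate}
\item The ring $S(N)$ is generated in weight at most $6$, and $R$ is generated by $S(N)$ and the forms $T_p$ with $p\mid N$.
\item For $k>6$,
\[
(R_+/R_+^2)_k\cong\begin{cases}\Z/p\Z&\text{if $k=p-1$ for a prime $p\mid N$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theoremalpha}

Thus, above weight $6$, a minimal homogeneous generating set has exactly one element for each prime $p\geq 11$ dividing $N$. The uniqueness in Rustom's second conjecture has to be read in this range, since $\Gamma_0(5)$ needs two generators of weight $4$ already over $\C$.

Both proofs keep track of poles along the components of the special fiber that miss the cusp $\infty$. For Theorem \ref{thm:A}, we twist the Hodge bundle by these components until it reaches the boundary of the nef cone. Finite generation would make the twisted bundle semiample, and a monodromy argument shows that it is not. This mechanism for the failure of finite generation is due to Zariski \cite{Zar}. For Theorem \ref{thm:B}, we combine the pole-order filtration with an Artinian reduction by the $p$-th powers of $E_4$ and $E_6$. Banks, Cobb, and Sayrafi \cite[\S3]{BCS} use the same pair of techniques to bound the generators of section rings of pointed curves over a field.

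We do not decide Question (a) for the levels excluded by Theorem \ref{thm:A}, such as inert primes.

\subsection{Examples}

\begin{example}
Let $F=\Q$. The ring $R(\Gamma_0(11))$ is generated by forms of weight at most $6$ and the form $T_{11}=q^{10}+\cdots$ of weight $10$, which cannot be omitted. At level $143$, the minimal generators above weight $6$ can be taken to be $T_{11}$ and $T_{13}$.
\end{example}

\begin{example}
Let $F=\Q(\sqrt5)$ and $p=11$, so that $p\OO_F=\fp\fq$ with $\fp=(4+\sqrt5)$. Neither $R(\Gamma_0(\fp))$ nor $R(\Gamma_0(11\OO_F))$ is finitely generated. At level $\fp$ the special fiber has two components, as it does for $X_0(p)$. In terms of the Hodge class $\omega=\omega_\fp+\omega_\fq$, the twisted bundle has the following numerical classes, up to scaling.
\[
\begin{array}{c|cc}
&\text{component through }\infty&\text{other component}\\ \hline
F=\Q&(p+1)\omega&0\\
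F=\Q(\sqrt5)&(p+1)\omega_\fp+\omega_\fq&\omega_\fq
\end{array}
\]
In the first row, $T_p$ trivializes the bundle on the other component. In the second row the class $\omega_\fq$ is left over, and it is nef but not semiample.
\end{example}

\subsection*{Organization}
Section \ref{sec:prelim} recalls the integral models that we use and expresses integrality of Fourier coefficients through a valuation. Section \ref{sec:hilbert} proves Theorem \ref{thm:A}. Section \ref{sec:elliptic} proves Theorem \ref{thm:B} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $d\geq2$ and $p$ is unramified in $F$. Let $W=W(\overline\F_p)$ and $K=W[1/p]$, and fix an embedding $K\subset\C$. The subscripts $K$ and $s$ denote generic and special fibers. We write $\equiv$ for numerical equivalence.

\subsection{Hilbert modular varieties}\label{ssec:hmv}
Fix $\fb$ and an integer $m\geq3$ prime to $p$, and let $\Gamma(m)\subset\Gamma_0(\fb,\OO_F)$ be the principal congruence subgroup. Consider the moduli scheme over $W$ of polarized Hilbert--Blumenthal abelian schemes with full level $m$ structure, and let $X$ be the component with complex fiber $\Gamma(m)\backslash\mathfrak H^d$. Let $\mathcal A\to X$ be the universal abelian scheme and $\omega$ the determinant of its Hodge bundle.

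The scheme $X$ is smooth over $W$ with geometrically irreducible fibers. Its minimal compactification $X^*$ is normal, flat, and projective over $W$. The boundary $X^*\setminus X$ is finite over $W$, and a power of $\omega$ extends to an ample line bundle on $X^*$. For these facts and the $q$-expansion principle, see \cite{Rap}, \cite[Theorem 4.3]{Cha}, and \cite[\S2]{Dia}.

The Hodge bundle is a sum of line bundles $\omega_\tau$ indexed by the embeddings $\tau\colon\OO_F\to W$. Let $\sigma$ be the Frobenius of $W$. Verschiebung defines the partial Hasse invariants
\[
h_\tau\in H^0(X_s,\omega_{\sigma^{-1}\tau}^{p}\otimes\omega_\tau^{-1}).
\]
The zero divisor $Z_\tau$ of $h_\tau$ is proper, so it is a Cartier divisor on $X_s^*$ that misses the boundary. The product of the $h_\tau$ is the Hasse invariant, which does not vanish at the cusps. Moreover, $\omega_{\sigma^{-1}\tau}^p\otimes\omega_\tau$ is trivial on $Z_\tau$. See \cite{Gor} and \cite[\S\S4--5]{DK}.

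In additive notation, we therefore have
\begin{equation}\label{eq:hasse}
Z_\tau=p\,\omega_{\sigma^{-1}\tau}-\omega_\tau,\qquad (p\,\omega_{\sigma^{-1}\tau}+\omega_\tau)|_{Z_\tau}\equiv0.
\end{equation}
The first system of equations is invertible over $\Q$, and we use it to extend each $\omega_\tau$ to a $\Q$-Cartier class on $X_s^*$. For a prime $\fq\mid p$, let $\omega_\fq$ and $Z_\fq$ be the sums of the $\omega_\tau$ and of the $Z_\tau$ over the embeddings inducing $\fq$. On $X_s^*$ we then have
\[
Z_\fq\equiv(p-1)\omega_\fq,\qquad \omega\equiv\sum_{\fq\mid p}\omega_\fq.
\]
The group $\mathcal A[\fq^\infty]$ is ordinary exactly on $X_s\setminus Z_\fq$.

\subsection{Iwahori level}\label{ssec:iwahori}
Let $I$ be a nonempty set of primes of degree one above $p$. For $\fp\in I$, the $p$-divisible group $\mathcal A[\fp^\infty]$ has height two and dimension one. Let $Y_\fp\to X$ classify its finite flat subgroups of order $p$; compare \cite{Pap}.

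By the Serre--Tate theorem, the completed local ring of $X$ at a closed point of $X_s$ is a power series ring over $W$. Its variables can be chosen to include one $t_\fp$ for each $\fp\in I$, with $\mathcal A[\fp^\infty]$ pulled back from the universal deformation over $W[[t_\fp]]$. This deformation is the $p$-divisible group of the universal deformation of an elliptic curve. Hence the local description of $X_0(p)$ in \cite[V.1]{DR} applies, and gives the following.

The map $Y_\fp\to X$ is finite flat of degree $p+1$, and $Y_\fp$ is regular. Its special fiber is a sum $M_\fp+E_\fp$ of smooth divisors that meet exactly above $Z_\fp$. On $M_\fp$ the subgroup is the kernel of Frobenius, and $M_\fp\to X_s$ is an isomorphism. On $E_\fp$ the subgroup is generically \'etale. The pullbacks of $Z_\fp$ are
\begin{equation}\label{eq:DR}
Z_\fp|_{M_\fp}=E_\fp|_{M_\fp},\qquad Z_\fp|_{E_\fp}=p\,M_\fp|_{E_\fp}.
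\end{equation}

Let $Y$ be the fiber product of the $Y_\fp$ over $X$, and keep the names $M_\fp,E_\fp$ for the pullbacks to $Y$. The complex fiber of $Y$ is the quotient of $\mathfrak H^d$ by $\Gamma(m)\cap\Gamma_0(\fb,\prod_{\fp\in I}\fp)$. The scheme $Y$ is Cohen--Macaulay, and it is smooth over $W$ away from the preimages of the $Z_\fp$, so it is normal. Let $\pi\colon Y^*\to X^*$ be the normalization of $X^*$ in $Y$. Then $\pi$ is finite and $\pi^{-1}(X)=Y$.

The intersection $\bigcap_{\fp\in I}M_\fp$ is isomorphic to $X_s$. Its closure $C$ is a component of $Y_s^*$ of multiplicity one.

\begin{lemma}\label{lem:cartier}
The closures of $M_\fp$ and $E_\fp$ in $Y^*$ are Cartier divisors with sum $\dv(p)$. They do not meet on the boundary, and \eqref{eq:DR} holds on $Y^*$.
\end{lemma}
\begin{proof}
Let $y$ be a closed point of the boundary. Its local ring is normal and excellent of dimension $d+1\geq3$, so its completion is a domain. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, the punctured spectrum of $\OO_{Y^*,y}/(p)$ is connected. This punctured spectrum lies in $Y$ and avoids $\pi^{-1}(Z_\fp)$, so it meets only one of $M_\fp$ and $E_\fp$. Near $y$, one closure is therefore $\dv(p)$ and the other is empty. Both sides of each equation in \eqref{eq:DR} are zero near $y$.
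\end{proof}

\subsection{Fourier coefficients}
Using the Tate object at $\infty$, we identify $H^0(Y_K,\omega^k)$ with the space of modular forms of weight $k$ whose Fourier coefficients lie in $K$.

\begin{lemma}\label{lem:qexp}
A form $f\in H^0(Y_K,\omega^k)$ has Fourier coefficients in $W$ if and only if $\ord_C(f)\geq0$.
\end{lemma}
\begin{proof}
After scaling a nonzero $f$ by a power of $p$, we may assume that $\ord_C(f)=0$. We must show that its expansion is integral and nonzero modulo $p$. By normality, $f$ is regular on $U=Y\setminus\bigcup_\fp E_\fp$. The subgroups carried by the Tate object at $\infty$ are multiplicative, so this object maps to $U$. Hence the expansion is integral.

The reduction of $f$ is a nonzero section on $U_s\cong X_s\setminus\bigcup_{\fp\in I} Z_\fp$. It extends to $X_s$ after multiplication by a power of the Hasse invariant, whose expansion is $1$. Since $X_s$ is irreducible, its expansion is nonzero by the $q$-expansion principle.
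\end{proof}

Define
\[
R_C=\bigoplus_{k\geq0}\{f\in H^0(Y_K,\omega^k)\mid\ord_C(f)\geq0\}.
\]
This is a normal domain, being the intersection of the normal ring $\bigoplus_kH^0(Y_K,\omega^k)$ with a valuation ring.

\begin{proposition}\label{prop:reduction}
Let $\fn$ be as in Theorem \ref{thm:A}, and let $I$ be the set of primes above $p$ that divide $\fn$. If $R(\Gamma_0(\fb_0,\fn))\otimes\Z_{(p)}$ is finitely generated for some $\fb_0$, then $R_C$ is finitely generated over $W$ for suitable $\fb$ and $m$.
\end{proposition}
\begin{proof}
Write $\fn=\fn'\fr$, where $\fn'$ is obtained by lowering the exponent of each $\fp\in I$ to one. Set $\fb=\fb_0\fr^{-1}$, so that
\[
\Gamma:=\Gamma_0(\fb_0,\fn)\subset\Gamma':=\Gamma_0(\fb,\fn').
\]
For a matrix in $\Gamma'$, the entry $\alpha$ is a unit modulo $\fn'$, hence modulo $\fr$. So there is $x\in\fb$ with $\beta-\alpha x\in\fb_0$. It follows that the translations by $x\in\fb/\fb_0$ represent the cosets $\Gamma\backslash\Gamma'$.

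For $f\in M_k(\Gamma,\Z)$, the coefficients of the polynomial
\[
\prod_{x\in\fb/\fb_0}\bigl(t-f(z+x)\bigr)
\]
are thus modular forms on $\Gamma'$. Their Fourier coefficients lie in $\Z[\zeta]$ for a root of unity $\zeta$ of $p$-power order. The automorphism $\zeta\mapsto\zeta^a$ sends $f(z+x)$ to $f(z+ax)$, so these Fourier coefficients lie in $\Z$. Hence $R(\Gamma)$ is integral over $R(\Gamma')$. By the Artin--Tate lemma, $R(\Gamma')\otimes\Z_{(p)}$ is finitely generated.

Choose $m$ divisible by the prime-to-$p$ part of $\fn$. The group $\Gamma'$ acts on $Y$ through a finite quotient $G$ by changing the level $m$ structure, and this action preserves $\omega$ and $C$. The space of forms of weight $k$ on $\Gamma'$ has a basis with integer Fourier coefficients \cite{Shi,Rap}. Lemma \ref{lem:qexp} therefore gives $R_C^G=R(\Gamma')\otimes W$. This ring is a finitely generated normal domain, and $R_C$ lies in its integral closure in a finite separable extension. So $R_C$ is a finite module over it.
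\end{proof}

\section{Semiampleness and finite generation}\label{sec:hilbert}

We first prove a criterion that converts finite generation of a ring such as $R_C$ into semiampleness of a line bundle. We then construct a line bundle on $Y^*$ that satisfies the hypotheses of the criterion but is not semiample.

\subsection{A criterion}
We use the negativity lemma in the following form; see \cite[Lemma 3.39]{KM} and, in mixed characteristic, \cite[\S2]{BMP}. Let $h\colon Z'\to Z$ be a projective birational morphism of normal excellent integral schemes, and let $G$ be a Cartier divisor on $Z'$. If $-G$ is $h$-nef and $h_*G$ is effective, then $G$ is effective.

The next statement is in the spirit of the uniqueness theorem of Yuan and Zhang \cite{YZ} for the nonarchimedean Monge--Amp\`ere equation. We give a direct proof.

\begin{proposition}\label{prop:criterion}
Let $V$ be a normal scheme, flat and projective over $W$, with geometrically irreducible generic fiber of dimension $d$. Let $C$ be a component of $V_s$ of multiplicity one. Let $L$ be a line bundle on $V$ such that
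\begin{enumerate}
\item $L$ is nef on $V_s$, and ample on $V_K$ and on $C$;
\item $L^d\cdot D=0$ for every component $D\neq C$ of $V_s$.
\end{enumerate}
If the $W$-algebra
\[
R=\bigoplus_{k\geq0}\{f\in H^0(V_K,L^{\otimes k})\mid\ord_C(f)\geq0\}
\]
is finitely generated, then $L$ is semiample.
\end{proposition}
\begin{proof}
Replacing $L$ by a power, we may assume that $R$ is generated in degree one. The ring $R$ is normal, and $pR$ is prime because $\ord_C(p)=1$. Thus $V'=\Proj R$ is a normal projective model of $V_K$ with integral special fiber. The local ring at the generic point of $V_s'$ is a discrete valuation ring dominated by $\OO_{V,C}$, so the two rings are equal.

Let $\widetilde V$ be the normalization of the closure of $V_K$ in $V\times_WV'$, with projections $g$ to $V$ and $h$ to $V'$. The strict transform $\widetilde C$ of $C$ maps birationally onto $V_s'$, and every other component of $\widetilde V_s$ is $h$-exceptional. Put $P=h^*\OO(1)$ and $Q=g^*L$. These bundles are identified on the generic fiber, so
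\[
P=Q+G
\]
for a vertical Cartier divisor $G$. Any $f\in R_1$ with $\ord_C(f)=0$ generates both bundles at the generic point of $\widetilde C$. Hence $\widetilde C$ does not occur in $G$, and $h_*G=0$. On curves contracted by $h$ we have $-G\equiv Q$, which is nef. The negativity lemma shows that $G$ is effective.

We claim that $G$ is disjoint from $\widetilde C$. By flatness and (b), both $P^d\cdot\widetilde C$ and $Q^d\cdot\widetilde C$ equal the degree of $L$ on $V_K$. Let $G'$ be the pullback of $G$ to the normalization $\widetilde C^\nu$. It is an effective Cartier divisor, and
\[
0=(P^d-Q^d)\cdot\widetilde C=\sum_{i=0}^{d-1}G'\cdot P^i\cdot Q^{d-1-i}.
\]
Every term is nonnegative, so $G'\cdot Q^{d-1}=0$. Since $L|_C$ is ample, $G'$ is exceptional for $\widetilde C^\nu\to C^\nu$. On curves contracted by this map we have $G'\equiv P$, which is nef. The negativity lemma now shows that $-G'$ is effective. So $G'=0$, proving the claim.

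Suppose that $G\neq0$, and take a fiber of $h$ over a closed point that meets $G$. This fiber is connected because $V'$ is normal. It also meets $\widetilde C$, so it is not contained in $G$. It therefore contains a curve that meets $G$ without lying in $G$. This contradicts the $h$-nefness of $-G$. Hence $g^*L=h^*\OO(1)$ is globally generated, and so is $L$, because $g_*\OO_{\widetilde V}=\OO_V$.
\end{proof}

\subsection{Partial Hodge classes}
The numerical facts that we need follow quickly from \eqref{eq:hasse}. Relations of this kind are well known; see for instance \cite{TX}.

\begin{lemma}\label{lem:numerical}
On $X_s^*$, every intersection number involving $\omega_\tau^2$ vanishes, and every $\omega_\fq$ is nef.
\end{lemma}
\begin{proof}
Multiplying the two relations in \eqref{eq:hasse} gives $\omega_\tau^2\equiv p^2\omega_{\sigma^{-1}\tau}^2$. Going once around the $\sigma$-orbit of $\tau$ gives $\omega_\tau^2\equiv0$.

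Let $\Theta\subset X_s^*$ be an irreducible curve. Index the embeddings inducing $\fq$ cyclically by $\tau_i=\sigma^i\tau_0$, and put $a_i=\omega_{\tau_i}\cdot\Theta$. By \eqref{eq:hasse}, we have $a_i\leq pa_{i-1}$ if $\Theta\not\subset Z_{\tau_i}$, and $a_i=-pa_{i-1}$ otherwise. Thus a negative term $a_{i-1}$ is followed either by a term at most $pa_{i-1}$ or by $p|a_{i-1}|$. In particular, the terms cannot all be negative. A maximal run of negative terms ending in $a_j$ has sum greater than $-2|a_j|$, and the next term is $p|a_j|$. Hence $\omega_\fq\cdot\Theta=\sum_ia_i\geq0$.
\end{proof}

The obstruction to semiampleness comes from the following lemma. Its use below is closely related to the positivity of minimal weights of mod $p$ Hilbert modular forms studied in \cite{DDW}. The proof uses only the classical finiteness of abelian monodromy on a complete curve.

\begin{lemma}\label{lem:monodromy}
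Let $\fp$ and $\fq$ be primes above $p$, with $\fp$ of degree one. Let $\Theta\subset X_s$ be a complete irreducible curve disjoint from $Z_\fq$. Then $\Theta$ is either contained in $Z_\fp$ or disjoint from it.
\end{lemma}
\begin{proof}
Replace $\Theta$ by its normalization, and let $x,y$ be two of its closed points. We may assume that $\Theta$, $x$, $y$, and the polarized abelian scheme with its $\OO_F$-action are defined over a finite field $\F_r$.

Since $\mathcal A[\fq^\infty]$ is ordinary along $\Theta$, the Tate module of its \'etale quotient defines a character $\chi\colon\pi_1(\Theta)\to\OO_{F,\fq}^\times$. By unramified class field theory \cite[Chapter VI]{Ser}, the kernel of the degree map $\pi_1(\Theta)^{\mathrm{ab}}\to\widehat\Z$ is finite. Therefore $\chi(\mathrm{Frob}_x)$ and $\chi(\mathrm{Frob}_y)$ differ by a root of unity. After enlarging $\F_r$, they are equal to the same unit $u$.

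Let $\phi_x$ be the $r$-power Frobenius endomorphism of $\mathcal A_x$, and let $V_x=r\phi_x^{-1}$ be its Verschiebung. For $\ell\neq p$, the rational $\ell$-adic Tate module is free of rank two over $F\otimes\Q_\ell$, and the Weil pairing shows that $\phi_x$ has determinant $r$ on it. So $a_x=\phi_x+V_x$ acts as an element of $F\otimes\Q_\ell$. Since $\End(\mathcal A_x)\otimes\Q_\ell$ acts faithfully and $a_x$ is integral, we get $a_x\in\OO_F$. Define $a_y$ in the same way. The action on the \'etale $\fq$-adic Tate module gives
\[
a_x=u+r/u=a_y\quad\text{in }\OO_{F,\fq},
\]
so $a_x=a_y$ in $\OO_F$.

Finally, $\phi_x$ acts by zero on the Lie algebra, so $V_x$ acts on its $\fp$-part by $a_x\bmod\fp$. This action is a composite of Frobenius twists of the partial Hasse invariant at $\fp$. Hence $x$ lies over $Z_\fp$ if and only if $\fp\mid a_x$, and likewise for $y$.
\end{proof}

\subsection{The twisted Hodge bundle}
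By Lemma \ref{lem:cartier}, for $n>0$ sufficiently divisible we have a line bundle
\[
L=n\Bigl((p-1)\pi^*\omega+p\sum_{\fp\in I}E_\fp\Bigr)
\]
on $Y^*$. For a component $D$ of $Y_s^*$, let $J(D)=\{\fp\in I\mid D\subset E_\fp\}$. This set is empty exactly when $D=C$.

If $\fp\in I\setminus J(D)$, then $D\subset M_\fp$, and \eqref{eq:DR} gives $E_\fp|_D\equiv\pi^*Z_\fp$. If $\fp\in J(D)$, then $E_\fp\sim-M_\fp$ and \eqref{eq:DR} give $pE_\fp|_D\equiv-\pi^*Z_\fp$. Therefore
\begin{equation}\label{eq:restriction}
L|_D\equiv n(p-1)\sum_{\fq\mid p}c_\fq\,\pi^*\omega_\fq,\qquad
c_\fq=\begin{cases}0&\text{if }\fq\in J(D),\\ p+1&\text{if }\fq\in I\setminus J(D),\\ 1&\text{if }\fq\notin I.\end{cases}
\end{equation}

\begin{proposition}\label{prop:L}
The triple $(Y^*,C,L)$ satisfies hypotheses \textup{(a)} and \textup{(b)} of Proposition \ref{prop:criterion}, but $L$ is not semiample.
\end{proposition}
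\begin{proof}
On the generic fiber, $L$ is a finite pullback of an ample bundle. By \eqref{eq:restriction} and Lemma \ref{lem:numerical}, it is nef on every component of $Y_s^*$. On $C$, it is a positive multiple of the pullback of $\omega+p\sum_{\fp\in I}\omega_\fp$, which is ample. If $D\neq C$, then \eqref{eq:restriction} involves fewer than $d$ of the classes $\omega_\tau$. Each has square zero, so $L^d\cdot D=0$.

Suppose that $L$ is semiample. Fix $\fp\in I$ and a component $D$ with $J(D)=\{\fp\}$. Such a component exists: over an ordinary point, take an \'etale subgroup at $\fp$ and the multiplicative subgroup at the other primes of $I$. In \eqref{eq:restriction} we have $c_\fq>0$ exactly when $\fq\neq\fp$. There is at least one such $\fq$, since $p$ is unramified, $\fp$ has degree one, and $d\geq2$.

Let $\psi$ be the morphism on $D$ defined by a globally generated power of $L$. Since $L^d\cdot D=0$, all components of its fibers have positive dimension. The map $\psi$ is not constant. Otherwise the nef classes $\omega_\fq$ with $\fq\neq\fp$ would be numerically trivial, giving $\omega^d=\omega_\fp^d=0$.

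The boundary of $D$ is finite. We can thus choose a closed point $e\in D$ over the ordinary locus whose fiber under $\psi$ misses the boundary. Take an irreducible curve through $e$ in this fiber, and let $\Theta\subset X_s$ be its image. Then $\Theta$ is complete and contains an ordinary point. By \eqref{eq:restriction} and nefness, $Z_\fq\cdot\Theta=0$ for all $\fq\neq\fp$, so $\Theta$ is disjoint from these divisors. On the other hand,
\[
Z_\fp\cdot\Theta=(p-1)\,\omega\cdot\Theta>0.
\]
So $\Theta$ meets $Z_\fp$ without lying in it, contradicting Lemma \ref{lem:monodromy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If the theorem fails, Proposition \ref{prop:reduction} gives data for which $R_C$ is finitely generated. The boundary of the normal variety $Y_K^*$ has codimension $d\geq2$, and no $E_\fp$ contains $C$. Hence the ring attached to $(Y^*,C,L)$ in Proposition \ref{prop:criterion} is the $n(p-1)$-th Veronese subring of $R_C$. That ring is finitely generated, so $L$ is semiample. This contradicts Proposition \ref{prop:L}.
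\end{proof}

\section{Generators in the elliptic case}\label{sec:elliptic}

Throughout this section $F=\Q$, the level $N>1$ is squarefree and prime to $6$, and all weights are even. Write $R=R(\Gamma_0(N))$ and $S=S(N)$. The graded pieces of these rings are finitely generated abelian groups, so generation can be checked modulo one prime at a time.

\subsection{Primes not dividing the level}
The bound in the next proposition is that of \cite{VZB,KZB}. We include a short proof, because we also need the assertion about weight $8$.

\begin{proposition}\label{prop:good}
Let $\ell\nmid N$ be prime and $B=R\otimes\F_\ell$. Then $B$ is generated in weight at most $6$, and $B_8=B_4B_4$.
\end{proposition}
\begin{proof}
The coarse curve $X_0(N)$ is smooth over $\Z_{(\ell)}$, with geometrically irreducible fibers of genus $g$. Let $\Lambda$ be the sum of a canonical divisor and the cusps. Let $D_2,D_3$ be the closures of the divisors of elliptic points of orders $2$ and $3$, and put
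\[
L_m=m\Lambda+\lfloor m/2\rfloor D_2+\lfloor 2m/3\rfloor D_3.
\]
By the $q$-expansion principle, $f\mapsto f\,(dq/q)^m$ identifies $R_{2m}\otimes\Z_{(\ell)}$ with $H^0(L_m)$. There are at least two cusps, so $\deg L_m\geq2gm$. Thus $H^1(L_m)=0$ for $m\geq1$, and $B_{2m}$ is the space of sections of $L_m$ on the special fiber.

The divisors $D_2$ and $D_3$ are disjoint. A common point would give an elliptic curve in characteristic $\ell$ with automorphisms of orders $4$ and $3$, both preserving a subgroup of prime order $p\mid N$. Since $\deg(\alpha-1)\leq4<p$ for every automorphism $\alpha$, the stabilizer of this subgroup acts faithfully on it and is cyclic. But an elliptic curve has no automorphism of order $12$.

On a curve of genus $g$, the map $H^0(L)\otimes H^0(L')\to H^0(L+L')$ is surjective if $\deg L\geq2g+1$ and $\deg L'\geq2g$ \cite[Theorem 6]{Mum}. For $g=0$, nonnegative degrees suffice. Hence $B_{2a}B_{2b}=H^0(L_a+L_b)$ for $a\geq2$ and $b\geq1$. Now
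\[
L_4=L_2+L_2,\qquad L_5=L_2+L_3,\qquad L_m=L_6+L_{m-6}\quad(m\geq7).
\]
In the remaining degree, $L_2+L_4=L_6-D_3$ and $L_3+L_3=L_6-D_2$. The sections of these two divisors span $H^0(L_6)$, because $D_2\cap D_3=\emptyset$ and $H^1(L_6-D_2-D_3)=0$.
\end{proof}

\subsection{The pole-order filtration}
Now fix a prime $p\mid N$ and write $N=pM$. Let $\overline\XX$ be the compactified modular stack of level $\Gamma_0(M)$ over $\F_p$. It is tame since $p\geq5$, so Serre duality and the Kodaira--Spencer isomorphism give
\begin{equation}\label{eq:vanishing}
H^1(\overline\XX,\omega^w)=0\qquad(w\geq2).
\end{equation}
Consequently
\[
B:=\bigoplus_wH^0(\overline\XX,\omega^w)=R(\Gamma_0(M))\otimes\F_p.
\]
Let $x,y\in B$ be the reductions of $E_4,E_6$, and put $P=\F_p[x,y]$. The Hasse invariant $A\in P_{p-1}$ is a squarefree polynomial, by Igusa's theorem that its zeros are simple. The ring $B$ is generated in weight at most $6$ and satisfies $B_8=B_4B_4$. This is Proposition \ref{prop:good} when $M>1$, and $B=P$ when $M=1$.

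Let $\XX$ be the Deligne--Rapoport stack of level $\Gamma_0(N)$ over $\Z_{(p)}$. It is regular, and its special fiber consists of two copies $C_\infty,C_0$ of $\overline\XX$ crossing transversally at the zeros of $A$ \cite[V.1]{DR}. The bundle $\omega$ restricts to $\omega$ on $C_\infty$ and to $\omega^p$ on $C_0$. The bundle $\OO(C_0)$ restricts to $\omega^{p-1}$ and $\omega^{1-p}$, respectively. So $\lambda=\omega(C_0)$ satisfies
\[
\lambda|_{C_\infty}\cong\omega^p,\qquad\lambda|_{C_0}\cong\omega,
\]
where the first isomorphism is given by $A$ and preserves $q$-expansions. Let $v_p$ denote the least valuation of a Fourier coefficient. For $f$ of weight $k$, the $q$-expansion principle gives
\begin{equation}\label{eq:orders}
\ord_{C_\infty}(f)=v_p(f),\qquad\ord_{C_0}(f)=v_p(p^{k/2}f|_kW_p)-k;
\end{equation}
see \cite[VII.3]{DR}. Thus the modules
\[
F_jR_k=H^0(\XX,\lambda^k(jC_0)),\qquad j\geq0,
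\]
form an exhaustive multiplicative filtration of $R\otimes\Z_{(p)}$, with $F_0R=S\otimes\Z_{(p)}$.

Let $g$ have weight $k$ and level $M$. For $f(z)=g(pz)$ we have $p^{k/2}f|_kW_p=g$. By \eqref{eq:orders}, the rule $g\mapsto g(pz)|_{C_0}$ therefore defines an injective ring map
\begin{equation}\label{eq:symbol}
B\longrightarrow\bigoplus_kH^0(C_0,\lambda^k).
\end{equation}
It is an isomorphism because the dimensions agree. For $N=p$, the first assertion of the next proposition is due to Rustom \cite[Theorem 2.9]{Rus}.

\begin{proposition}\label{prop:T}
The ring $R\otimes\Z_{(p)}$ is generated by $F_0R$ and $T_p$. The quotient $(R_k\otimes\Z_{(p)})/F_0R_k$ is zero for $k<p-1$ and has order $p$ for $k=p-1$.
\end{proposition}
\begin{proof}
For $j\geq1$, restriction to $C_0$ gives an injection
\[
F_jR_k/F_{j-1}R_k\hookrightarrow H^0(C_0,\lambda^k(jC_0))\cong B_{k-j(p-1)}.
\]
Since $T_p^{12}=\Delta(pz)^p/\Delta(z)$, we have $\ord_{C_0}(T_p)=-p$. So $T_p$ lies in $F_1R_{p-1}$, and its image in $B_0$ is a nonzero constant. Given $f\in F_jR_k$, the isomorphism \eqref{eq:symbol} now provides an integral form $g$ of level $M$ with
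\[
f-T_p^j\,g(pz)\in F_{j-1}R_k.
\]
Induction on $j$ proves the first assertion. The second holds because $B_0=\F_p$ and $B$ vanishes in negative weights.
\end{proof}

\subsection{Artinian reduction}
It remains to generate $F_0R$. The necessary computation takes place in the Artinian ring $B/(x^p,y^p)$.

\begin{lemma}\label{lem:artinian}
For every even $k\geq8$,
\[
B_{(k-1)p+1}=x^pB_{(k-5)p+1}+y^pB_{(k-7)p+1}+A\,B_{3p+1}B_{(k-5)p+1}.
\]
\end{lemma}
\begin{proof}
The sections $x,y$ have no common zero on $\overline\XX$. Their Koszul complex and \eqref{eq:vanishing} show that $B$ is generated as a $P$-module in weights at most $10$.

We first claim that $P/(x^p,y^p,A)$ vanishes above weight $6p-6$. If $x\nmid A$, then $P/(x^p,A)$ is a complete intersection with top weight $5p-11$. Otherwise $A=xA'$ with $x\nmid A'$. In that case the ideal generated by $x$ is a quotient of $(P/(x^{p-1},A'))(-4)$, which vanishes above weight $5p-15$. The quotient by this ideal is $\F_p[y]/(y^p)$, with top weight $6p-6$. This proves the claim.

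It follows that $B/(x^p,y^p,A)$ vanishes above weight $6p+4$, and $6p+4<(k-1)p+1$. Set $w=(k-2)p+2$. It now suffices to prove that
\[
B_w\subset(x^p,y^p)B+B_{3p+1}B_{w-3p-1}.
\]
Modulo $(x^p,y^p)$, the space $B_w$ is spanned by elements $x^iy^jb$ with $i,j\leq p-1$ and $b$ of weight at most $10$. For such an element $4i+6j\geq6p-8$, which forces $j\geq1$. There are three cases.

If $i\geq2$, the divisors of $x^iy^j$ attain every even weight from $4$ to $4i+6j-4$. This is clear for $x^2y$ and persists on multiplying by $x$ or $y$. Since $3p+1\leq6p-12$, some divisor has weight $3p+1$.

If $i=1$, then $j\geq p-2$, and $xy^{(p-1)/2}$ is a divisor of weight $3p+1$.

If $i=0$, then $w\leq6p+4$. This forces $k=8$, $j=p-1$, and $b\in B_8=B_4B_4$. Hence $y^{p-1}b$ lies in $(y^{(p-1)/2}B_4)^2\subset B_{3p+1}B_{3p+1}$.
\end{proof}

\begin{proposition}\label{prop:S}
The ring $\overline S=S\otimes\F_p$ is generated in weight at most $6$.
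\end{proposition}
\begin{proof}
On the special fiber of $\XX$ we have an exact sequence
\[
0\to\lambda^k(-C_0)|_{C_\infty}\to\lambda^k|_{\XX_{\F_p}}\to\lambda^k|_{C_0}\to0.
\]
The outer terms are $\omega^{(k-1)p+1}$ and $\omega^k$ on $\overline\XX$. For $k\geq2$, all three terms therefore have vanishing $H^1$ by \eqref{eq:vanishing}, and $\overline S_k=H^0(\XX_{\F_p},\lambda^k)$.

Let $J\subset\overline S$ be the ideal of sections vanishing on $C_0$. By \eqref{eq:symbol}, the quotient $\overline S/J\cong B$ is generated in weight at most $6$. Restriction to $C_\infty$ identifies $J_k$ with $A\,B_{(k-1)p+1}\subset B_{kp}$. Comparing $q$-expansions, we see that it sends $E_4(pz)$ to $x^p$ and $E_6(pz)$ to $y^p$. Multiplying the equality of Lemma \ref{lem:artinian} by $A$ thus gives
\[
J_k=E_4(pz)J_{k-4}+E_6(pz)J_{k-6}+J_4J_{k-4}\qquad(k\geq8).
\]
Hence $\overline S_k\subset\overline S_+^{\,2}$ for all $k\geq8$.
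\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $\ell\nmid N$ we have $S\otimes\Z_{(\ell)}=R\otimes\Z_{(\ell)}$. So Propositions \ref{prop:good} and \ref{prop:S} show that $S$ is generated in weight at most $6$ modulo every prime, hence over $\Z$. Proposition \ref{prop:T}, applied at each $p\mid N$, completes the proof of (a).

For (b), let $k>6$. The localization of $(R_+/R_+^2)_k$ at a prime $\ell\nmid N$ is zero by Proposition \ref{prop:good}. Its localization at $p\mid N$ is zero unless $k=p-1$, by Propositions \ref{prop:T} and \ref{prop:S}. Suppose that $k=p-1$. All forms of lower weight lie in $F_0R$ by Proposition \ref{prop:T}, and $F_0R_k$ is spanned by their products by Proposition \ref{prop:S}. The localization at $p$ is therefore $(R_k\otimes\Z_{(p)})/F_0R_k$, which has order $p$.
\end{proof}

\end{document}
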